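\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in,letterpaper]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\si}{si}

\title{An Elementary Proof of the Forbidden Minor Theorem\\ for Periodic Realizable Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oba and Tanigawa carried the realizable dimension of Belk and Connelly over to $\mathbb{Z}$-symmetric graphs, and determined the forbidden minors for realizable dimension at most $1$ and at most $2$.
We give a short proof of their theorem that needs no stresses and no rigidity theory.
One configuration, a regular simplex orthogonal to the lattice vector, certifies all the forbidden minors.
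The converse comes from one extremal choice in the quotient graph, and the only external result it uses is Menger's theorem for two paths.
Polynomial time recognition follows as well.
\end{abstract}

\section{Introduction}

A \emph{framework} $(G,p)$ consists of a graph $G$ and a map $p$ from its vertices to a Euclidean space, and two frameworks of $G$ are \emph{equivalent} if they give each edge the same length.
Belk and Connelly~\cite{BC} call a finite graph $d$-realizable if each of its frameworks is equivalent to one in $\mathbb{R}^d$.
For $d=1$ and $d=2$ they showed that $K_{d+2}$ is the only forbidden minor, and the case $d=3$ is settled in~\cite{Belk,BC}.

Oba and Tanigawa~\cite{OT} posed the same question for frameworks that repeat in one direction.
A simple graph $G$ is \emph{$\mathbb{Z}$-symmetric} if it comes with an action $v\mapsto v+\gamma$ of $\mathbb{Z}$ by automorphisms, free on the vertices, with finitely many orbits of vertices and of edges.
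A framework $(G,p)$ is \emph{periodic} with \emph{lattice vector} $\ell\neq 0$ if $p(v+1)=p(v)+\ell$ for every vertex $v$.
The graph $G$ is \emph{$d$-realizable} if every periodic framework of $G$ is equivalent to a periodic framework whose affine span has dimension at most $d$ and whose lattice vector has the same length.
The least such $d$ is the \emph{realizable dimension} $\rd(G)$.
The main theorem of~\cite{OT}, restated below as Theorem~\ref{thm:main}, lists the forbidden minors for $\rd(G)\leq 1$ and for $\rd(G)\leq 2$.

The proof in~\cite{OT}, the only one we know of, first determines $\rd(G)$ whenever all pairs of vertex orbits are adjacent.
That step uses a periodic form of Connelly's super stability~\cite{Con}, the conic condition, a description of the linear dependencies among the rank one matrices of the edges, and a limit argument that compares periodic and finite frameworks.
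(See~\cite{DSTT} for later work on stress matrices of periodic frameworks.)
Two gluing lemmas, one of them resting on universal rigidity, are then combined with the structure of graphs without a $K_4$ minor.

In this paper we prove the theorem without these tools. There are two simplifications.
First, once the lattice vector is fixed, two parallel edges of the quotient graph determine how far apart their ends are in the lattice direction.
So every obstacle reduces to the fact that a regular simplex cannot be flattened (Lemma~\ref{lem:obstacle}).
Second, we show that a $2$-connected quotient graph with no selfloop and no forbidden minor has a vertex incident with only two edges, \emph{counted with multiplicity} (Proposition~\ref{prop:key}).
Such a vertex can be put back by drawing a triangle, and the only gluing left is a translation.

Several ingredients are borrowed.
The proof of minor monotonicity, the cycle argument for $d=1$, and the count of unbalanced triangles in Lemma~\ref{lem:K4} come from~\cite{OT}.
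Splitting at a cut vertex and removing a vertex of degree two are also steps of the proof there, and for finite graphs they go back to~\cite{BC}.
The proof of Proposition~\ref{prop:key} adapts the classical reasoning on series-parallel graphs of Dirac~\cite{Dirac} and Duffin~\cite{Duffin}, by rooting it at a multiple edge.
No result of these papers is assumed.

Section~\ref{sec:labelled} recalls $\mathbb{Z}$-labelled graphs.
Section~\ref{sec:frameworks} normalizes the lattice vector and states the theorem.
Section~\ref{sec:obstacles} treats the obstacles, and Section~\ref{sec:char} completes the proof and derives the algorithms.

\section{$\mathbb{Z}$-labelled Graphs}\label{sec:labelled}

A \emph{$\mathbb{Z}$-labelled graph} $\hat G=(\hat V,\hat E)$ has a finite vertex set $\hat V$ and a finite set $\hat E$ of edges $(i,j;\gamma)$, where $i,j\in\hat V$ and $\gamma\in\mathbb{Z}$ is the \emph{label}.
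We identify $(i,j;\gamma)$ with $(j,i;-\gamma)$ and do not allow $(i,i;0)$.
As $\hat E$ is a set, distinct edges from $i$ to $j$ have distinct labels; in the language of~\cite{OT}, the labelling is simple.
We write $\si(\hat G)$ for the simple graph on $\hat V$ in which two distinct vertices are adjacent when some edge of $\hat G$ joins them.

The \emph{lift} of $\hat G$ is the $\mathbb{Z}$-symmetric graph with vertices $i+\beta$ and edges $\{i+\beta,\,j+\beta+\gamma\}$, for $i\in\hat V$, $(i,j;\gamma)\in\hat E$ and $\beta\in\mathbb{Z}$.
Every $\mathbb{Z}$-symmetric graph is the lift of a \emph{quotient} $\hat G$, obtained by choosing a vertex from each orbit.
Replacing each chosen vertex $i$ by $i+\sigma(i)$ turns $(i,j;\gamma)$ into $(i,j;\gamma+\sigma(i)-\sigma(j))$.
This operation is a \emph{switching}, and we regard graphs that differ by switching and renaming of vertices as isomorphic.
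The labels on any forest can be switched to $0$, by working outwards from a root in each tree.
The \emph{gain} of an oriented cycle is the sum of its labels, each edge being written in the direction of travel.
Switching does not change it.
A cycle is \emph{balanced} if its gain is $0$, and \emph{unbalanced} otherwise.

To \emph{contract} an edge with distinct ends, switch its label to $0$, delete it, and identify its ends.
Edges that become equal are merged.
A \emph{minor} is obtained by contracting edges and deleting edges and vertices.
These are the operations on orbits that define minors of $\mathbb{Z}$-symmetric graphs, so we may work with quotients throughout.

Let $(K_n,0)$ be the complete graph on $n$ vertices with all labels $0$.
Let $K_2^\bullet$ be a pair of parallel edges, and let $K_3^{\bullet\bullet}$ be a triangle with two of its sides doubled.
With $z$ ranging over all simple labellings, put
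\[
\mathcal{F}_1=\{(K_3,0)\}\cup\{(K_2^\bullet,z)\}_z,
\qquad
\mathcal{F}_2=\{(K_4,0)\}\cup\{(K_3^{\bullet\bullet},z)\}_z .
\]

\section{Periodic Frameworks and Realizable Dimension}\label{sec:frameworks}

\subsection{Normalizing the lattice vector}

We regard $\mathbb{R}^1\subset\mathbb{R}^2\subset\cdots$ as nested, and write $e$ for the first unit vector.
Let $d\geq 1$.
A similarity takes the lattice vector of any periodic framework to $e$.
Moreover, the lattice vector is parallel to the affine span. So if it has length $1$ and the span has dimension at most $d$, an isometry moves the framework into $\mathbb{R}^d$ and the lattice vector to $e$.
A periodic framework with lattice vector $e$ is determined by its values on $\hat V$.
Hence the lift of $\hat G$ is $d$-realizable if and only if, for every $D$ and every $p:\hat V\to\mathbb{R}^D$, there is $q:\hat V\to\mathbb{R}^d$ with
\begin{equation}\label{eq:equiv}
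\|q(j)+\gamma e-q(i)\|=\|p(j)+\gamma e-p(i)\|\qquad\text{for all }(i,j;\gamma)\in\hat E.
\end{equation}
In this case we call $\hat G$ itself \emph{$d$-realizable}, and we call maps satisfying \eqref{eq:equiv} \emph{equivalent}.
A selfloop satisfies \eqref{eq:equiv} automatically, so selfloops have no effect on $d$-realizability.

\subsection{Minors and the main theorem}

\begin{prop}\label{prop:minor}
For $d\geq 1$, every minor of a $d$-realizable $\mathbb{Z}$-labelled graph is $d$-realizable.
\end{prop}
\begin{proof}
Let $\hat G$ be $d$-realizable, and let $p$ be a map on the vertices of a graph obtained from $\hat G$ by one operation.
If the operation is a deletion, extend $p$ arbitrarily to $\hat V$, take an equivalent map into $\mathbb{R}^d$, and restrict it.
If it is the contraction of $(i,j;0)$, view $p$ as a map on $\hat V$ with $p(i)=p(j)$.
An equivalent $q:\hat V\to\mathbb{R}^d$ has $q(i)=q(j)$ by \eqref{eq:equiv}, so it defines the required map on the contracted graph.
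\end{proof}

The theorem to be proved is the following.

\begin{theorem}[Oba and Tanigawa {\cite[Theorem 3.2]{OT}}]\label{thm:main}
Let $G$ be a $\mathbb{Z}$-symmetric graph and let $d\in\{1,2\}$.
Then $\rd(G)\leq d$ if and only if no minor of $G$ is isomorphic to the lift of a member of $\mathcal{F}_d$.
\end{theorem}

Its two cases are Theorems~\ref{thm:d1} and~\ref{thm:d2}.

\section{Obstacles}\label{sec:obstacles}

Recall that $m$ points at pairwise distance $1$ are affinely independent.
Indeed, their differences from one of them have Gram matrix $\frac12(I+J)$, where $J$ is the all-ones matrix, and this is positive definite.

\begin{lemma}\label{lem:obstacle}
For $d\in\{1,2\}$, no member of $\mathcal{F}_d$ is $d$-realizable.
\end{lemma}
\begin{proof}
Let $\hat G\in\mathcal{F}_d$, and let $p$ place its vertices at pairwise distance $1$ in the hyperplane $e^\perp$ of a space of large dimension.
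Suppose that $q:\hat V\to\mathbb{R}^d$ is equivalent to $p$.
Squaring \eqref{eq:equiv} and cancelling $\gamma^2$ gives
\begin{equation}\label{eq:simplex}
\|q(j)-q(i)\|^2+2\gamma\,\langle q(j)-q(i),e\rangle=1\qquad\text{for all }(i,j;\gamma)\in\hat E.
\end{equation}
If $\hat G=(K_{d+2},0)$, we obtain $d+2$ points of $\mathbb{R}^d$ at pairwise distance $1$, which is impossible.

Otherwise $\hat G$ has $d+1$ pairwise adjacent vertices, and one of them, say $i$, is joined to each other vertex $j$ by two edges.
Subtracting the equations \eqref{eq:simplex} for these two edges gives $\langle q(j)-q(i),e\rangle=0$.
So the image of $q$ lies in an affine hyperplane of $\mathbb{R}^d$ orthogonal to $e$, and the second term of \eqref{eq:simplex} vanishes for every edge.
This hyperplane has dimension $d-1$ and contains $d+1$ points at pairwise distance $1$, which is again impossible.
\end{proof}

\section{Characterizations}\label{sec:char}

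\subsection{Characterization for $d=1$}

\begin{theorem}\label{thm:d1}
The following conditions on a $\mathbb{Z}$-labelled graph $\hat G$ are equivalent.
\begin{enumerate}
\item[(i)] $\hat G$ is $1$-realizable.
\item[(ii)] $\hat G$ has no minor in $\mathcal{F}_1$.
\item[(iii)] Every cycle of $\hat G$ is a selfloop.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:minor} and Lemma~\ref{lem:obstacle} show that (i) implies (ii).

Suppose that $\hat G$ has a cycle of length $k\geq 2$.
Delete everything else, and switch so that all its edges but one have label $0$.
If the remaining label is nonzero, contracting $k-2$ of the other edges gives some $(K_2^\bullet,z)$.
If it is zero, then $k\geq 3$ because the edges are distinct, and contracting $k-3$ edges gives $(K_3,0)$.
Thus (ii) implies (iii).

If (iii) holds, delete the selfloops and switch all labels of the remaining forest to $0$.
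Each tree can now be laid out on a line, one edge at a time, with any prescribed edge lengths. This gives (i).
\end{proof}

\subsection{Reduction operations}

Suppose that a vertex $v$ is incident with exactly two edges $(x,v;\alpha)$ and $(v,y;\beta)$, where $x,y,v$ are distinct.
The \emph{series reduction} $\hat G_v$ is obtained by deleting $v$ and adding the edge $(x,y;\alpha+\beta)$, if it is not already present.
It is a minor of $\hat G$, since it results from switching at $v$ and contracting the first edge.

\begin{lemma}\label{lem:reduce}
A $\mathbb{Z}$-labelled graph $\hat G$ is $2$-realizable in each of the following cases.
\begin{enumerate}
\item[(a)] It has at most two vertices.
\item[(b)] It is the union of two $2$-realizable subgraphs with exactly one common vertex.
\item[(c)] It has a $2$-realizable series reduction $\hat G_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p:\hat V\to\mathbb{R}^D$ be given.

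(a) We may assume that $\hat V=\{1,2\}$.
Write $p(2)-p(1)=\lambda e+u$ with $u\perp e$, and put $q(1)=(0,0)$ and $q(2)=(\lambda,\|u\|)$.
An edge $(1,2;\gamma)$ has squared length $(\lambda+\gamma)^2+\|u\|^2$ under both maps.

(b) For each subgraph take a map into $\mathbb{R}^2$ equivalent to the restriction of $p$.
Translate one of the two maps so that they agree at the common vertex.

(c) By switching at $x$ and $y$ we may assume that $\alpha=\beta=0$.
Take $q:\hat V\setminus\{v\}\to\mathbb{R}^2$ equivalent to the restriction of $p$ on $\hat G_v$.
The edge $(x,y;0)$ gives $\|q(x)-q(y)\|=\|p(x)-p(y)\|$.
So we can choose $q(v)\in\mathbb{R}^2$ to make the possibly degenerate triangle $q(x)q(y)q(v)$ congruent to $p(x)p(y)p(v)$.
\end{proof}

\subsection{Characterization for $d=2$}

It remains to show that one of these reductions is always available.
The first lemma lets us ignore the labels on a $K_4$; its proof is that of \cite[Lemma 7.4]{OT}.

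\begin{lemma}\label{lem:K4}
If $\si(\hat G)$ contains a subdivision of $K_4$, then $\hat G$ has a minor in $\mathcal{F}_2$.
\end{lemma}
\begin{proof}
Keep one edge of $\hat G$ for each edge of the subdivision, delete everything else, and contract to a labelled $K_4$ on $\{1,2,3,4\}$.
If its four triangles are balanced, switching the three edges at vertex $1$ to $0$ turns it into $(K_4,0)$.
Otherwise at least two triangles are unbalanced, because the oriented triangles $123$, $134$, $142$, $243$ traverse each edge once in each direction, so that their gains sum to $0$.
Contract the common edge of two unbalanced triangles.
Each of them becomes a pair of distinct parallel edges, and we obtain some $(K_3^{\bullet\bullet},z)$.
\end{proof}

A simple graph is \emph{$2$-connected} if it has at least three vertices and deleting any one vertex leaves a connected graph.
We use Menger's theorem~\cite[Section 3.3]{Diestel} in this form: if two nonadjacent vertices cannot be separated by deleting at most one other vertex, then they are joined by two internally disjoint paths.

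\begin{prop}\label{prop:key}
Let $\hat G$ be a $\mathbb{Z}$-labelled graph without selfloops such that $\si(\hat G)$ is $2$-connected.
If every vertex is incident with at least three edges of $\hat G$, then $\hat G$ has a minor in $\mathcal{F}_2$.
\end{prop}
\begin{proof}
Let $H=\si(\hat G)$.
Call an edge of $H$ \emph{thick} if its ends are joined by at least two edges of $\hat G$.
Fix an edge $f$ of $H$, choosing a thick one if there is any.
Consider the pairs $(R,C)$ such that
\begin{quote}
$R$ is a path in $H$ containing $f$, with ends $s$ and $t$, say, and $C$ is a component of $H-\{s,t\}$ disjoint from $R$.
\end{quote}
There is such a pair with $R=f$.
Choose one in which $C$ has as few vertices as possible.
By $2$-connectivity, both $s$ and $t$ have neighbors in $C$.

Suppose first that $C$ is a single vertex $v$.
Its only neighbors are $s$ and $t$, and it is incident with at least three edges of $\hat G$, so $vs$ or $vt$ is thick.
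Therefore $f$ is thick as well, and the cycle formed by $R$ and $svt$ contains two thick edges.
Keep two edges of $\hat G$ for each of these two and one for each other edge of the cycle, and delete everything else.
Contracting single edges until three vertices remain gives some $(K_3^{\bullet\bullet},z)$.

Now suppose that $C$ has at least two vertices.
Let $B$ be the subgraph of $H$ formed by the edges with at least one end in $C$.
In $B$ the vertices $s$ and $t$ are nonadjacent, and they are joined by a path $P$.
We claim that no vertex $w$ of $C$ separates them in $B$.
Assume that $w$ does, and let $C'$ be a component of $C-w$.
Then $s$ and $t$ do not both have neighbors in $C'$; by symmetry, say that $t$ has none.
Hence $C'$ is a component of $H-\{s,w\}$.
The path $P$ passes through $w$; let $P'$ be its part from $t$ to $w$.
Since $P'-w$ is a connected subgraph of $H-\{s,w\}$ containing $t\notin C'$, the path $P'$ avoids $C'$.
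Also $P'-t$ lies in $C$, which $R$ avoids.
So $R\cup P'$ is a path from $s$ to $w$ that contains $f$ and avoids $C'$.
The pair $(R\cup P',C')$ contradicts the choice of $C$, and the claim follows.

By Menger's theorem, $B$ contains internally disjoint paths $P_1$ and $P_2$ from $s$ to $t$.
Their interiors are nonempty and lie in the connected graph $C$.
Let $Q$ be a shortest path in $C$ between the two interiors.
Then $P_1\cup P_2\cup Q\cup R$ is a subdivision of $K_4$, and Lemma~\ref{lem:K4} applies.
\end{proof}

\begin{theorem}\label{thm:d2}
A $\mathbb{Z}$-labelled graph $\hat G$ is $2$-realizable if and only if it has no minor in $\mathcal{F}_2$.
\end{theorem}
\begin{proof}
Necessity follows from Proposition~\ref{prop:minor} and Lemma~\ref{lem:obstacle}.
For sufficiency we use induction on $|\hat V|$.
We may delete the selfloops, and by Lemma~\ref{lem:reduce}(a) we may assume that $|\hat V|\geq 3$.
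Every minor of $\hat G$ with fewer vertices is $2$-realizable by induction.

If $\si(\hat G)-c$ is disconnected for some vertex $c$, then $\hat G$ is the union of two subgraphs with fewer vertices that meet only in $c$, and Lemma~\ref{lem:reduce}(b) applies.
Otherwise $\si(\hat G)$ is $2$-connected, and Proposition~\ref{prop:key} gives a vertex $v$ incident with at most two edges.
By $2$-connectivity $v$ has at least two neighbors.
So $\hat G_v$ is defined, and Lemma~\ref{lem:reduce}(c) applies.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

The polynomial time tests of~\cite{OT} also follow.
For $d=1$, check condition (iii) of Theorem~\ref{thm:d1}.
For $d=2$, delete the selfloops. Then, as long as some current graph has three or more vertices, split it at a vertex $c$ as above or apply a series reduction to it.
By Proposition~\ref{prop:minor} and Lemma~\ref{lem:reduce}, a graph is $2$-realizable exactly when the graphs replacing it are.
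If neither step is possible, the input is not $2$-realizable, by Proposition~\ref{prop:key} and Theorem~\ref{thm:d2}.
If only graphs with at most two vertices remain, it is $2$-realizable.
By induction, an input with $n\geq 2$ vertices takes at most $n-2$ steps, and no step increases the sum of the absolute values of the labels.

\section{Closing Remark}

The $2$-connectivity in Proposition~\ref{prop:key} cannot be replaced by the assumption that every vertex has two neighbors.
Take two triangles, double one side of each, and identify the two vertices opposite the doubled sides.
Every vertex is then incident with at least three edges, yet the graph is $2$-realizable by Lemma~\ref{lem:reduce}.

The results of~\cite{OT} on universal rigidity, and on quotients with $\si(\hat G)=K_n$ for general $n$, go beyond what Theorem~\ref{thm:main} requires and are not reproved here.
Nor do we address the case $d=3$, which is left open in~\cite{OT}.

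\end{document}
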